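\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ZZ}{\mathbb{Z}}

\title{Shalom's property $H_{\mathrm{T}}$ and commuting projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Brieussel and Zheng that finitely generated locally-normally-finite-by-$\ZZ$ groups have Shalom's property $H_{\mathrm{T}}$. It uses only orthogonal projections and Bessel's inequality, and it produces the invariant vector explicitly. The same proof applies to the wreath product of a Kazhdan group with $\ZZ$.
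\end{abstract}

\section{Introduction}

Property $H_{\mathrm{T}}$ of a finitely generated group asks that a unitary representation contain a non-zero invariant vector as soon as its first reduced cohomology is non-zero. The weaker property $H_{\mathrm{FD}}$ only asks for a non-zero invariant subspace of finite dimension. Both were defined by Shalom \cite{Shalom} in order to study the large-scale geometry of amenable groups.

Shalom established $H_{\mathrm{T}}$ for the lamplighter groups $(\ZZ/n\ZZ)\wr\ZZ$, and raised the question of $H_{\mathrm{FD}}$ for general locally-finite-by-$\ZZ$ groups. Brieussel and Zheng \cite{BZ} found counterexamples, among them $\mathrm{Sym}(\ZZ)\rtimes\ZZ$. They obtained a positive answer when the kernel $L$ is {\it locally normally finite}, meaning that each finite subset of $L$ lies in some finite normal subgroup of $L$. The purpose of this note is to give an elementary proof of their result.

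\begin{theorem}[{Brieussel--Zheng \cite[Theorem 1.1]{BZ}}]\label{main}
Consider an exact sequence of groups
\[
1\to L\to G\to\ZZ\to1
\]
with $G$ finitely generated and $L$ locally normally finite. Then $G$ has property $H_{\mathrm{T}}$, and in particular property $H_{\mathrm{FD}}$.
\end{theorem}

The proof in \cite{BZ}, the only earlier one we know in this generality, is probabilistic. Two random walks are coupled as in Benjamini, Duminil-Copin, Kozma and Yadin \cite{BDKY}, and the coupling time is controlled by local time and resistance estimates. Optional stopping then reduces the problem to a growth estimate of Ozawa \cite{Ozawa} for harmonic cocycles. That estimate requires a weakly mixing representation. Finite dimensional representations are covered by separate results of Shalom, see \cite[Fact 4.3]{BZ}.

Other methods apply to some of these groups. Gournay \cite{Gournay} showed that harmonic cocycles of weakly mixing representations vanish on the FC-center. Erschler and Ozawa \cite{EO} deduced $H_{\mathrm{FD}}$ from a small ball estimate for the random walk, and Erschler and Zheng \cite{EZ} deduced that estimate from controlled F{\o}lner pairs. It fails for some of the groups in Theorem~\ref{main}, see \cite{BZ}. Cornulier and Tessera \cite{CT} developed a geometric approach for a class of solvable groups, which also covers Banach representations.

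The proof given here involves no random walk, treats all representations at once, and needs nothing beyond the projection theorem and Bessel's inequality. The group $G$ is generated by one element $t$ and a finite normal subgroup $F$ of $L$. In a given reduced cohomology class, we take the cocycle $b$ that vanishes on $F$ and has the shortest possible $b(t)$. We then check that $b(t)$ is an invariant vector.

Finiteness of $F$ serves only to make the cocycle vanish on $F$, so the proof also gives the following.

\begin{proposition}\label{kazhdan}
If $K$ is a finitely generated group with Kazhdan's property $(T)$, then $K\wr\ZZ$ has property $H_{\mathrm{T}}$.
\end{proposition}

Section \ref{sec:setting} fixes the notation and selects the cocycle $b$. The proof of Theorem~\ref{main} is completed in Subsection \ref{subsec:proof}. The last two subsections are complements. Subsection \ref{subsec:variant} recovers the vanishing statement \cite[Proposition 3.1]{BZ} without its weak mixing assumption, and Subsection \ref{subsec:examples} contains the proof of Proposition \ref{kazhdan}.

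\section{Reduced cohomology and minimal cocycles}\label{sec:setting}

Let $\pi$ be a unitary representation of a group $G$ on a Hilbert space $\HH$. For a subgroup $F$, we write $\HH^F$ for the closed subspace of vectors fixed by $F$. A {\it cocycle} is a map $b:G\to\HH$ with
\[
b(gh)=b(g)+\pi_gb(h)\quad\text{for all }g,h\in G.
\]
Each $x\in\HH$ gives a cocycle $\partial x(g)=x-\pi_gx$, called a {\it coboundary}. The first reduced cohomology $\overline{H}^1(G,\pi)$ is the space of cocycles modulo pointwise limits of coboundaries.

\begin{definition}[Shalom \cite{Shalom}]
The group $G$ has property $H_{\mathrm{T}}$ if $\overline{H}^1(G,\pi)\neq0$ implies $\HH^G\neq0$, for every unitary representation $(\pi,\HH)$.
\end{definition}

Suppose $G$ is generated by a subgroup $F$ and an element $t$. We call a cocycle $b$ {\it minimal} if
\[
b|_F=0\qquad\text{and}\qquad b(t)\perp(1-\pi_t)\HH^F.
\]
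The next fact is a version, relative to $F$, of Guichardet's choice of a representative orthogonal to the coboundaries \cite{Guichardet}.

\begin{fact}\label{minimal}
If $F$ is finite, every class in $\overline{H}^1(G,\pi)$ contains a minimal cocycle.
\end{fact}

\begin{proof}
Let $c$ be a cocycle and $x$ its average over $F$. Averaging $c(ff')=c(f)+\pi_fc(f')$ over $f'\in F$ gives $c=\partial x$ on $F$. So we may assume $c|_F=0$.

Choose $x_j\in\HH^F$ such that $(1-\pi_t)x_j$ tends to the orthogonal projection of $c(t)$ on the closure of $(1-\pi_t)\HH^F$. The cocycles $c-\partial x_j$ vanish on $F$ and converge at $t$. As $F$ and $t$ generate $G$, they converge everywhere by the cocycle identity. The limit is a minimal cocycle in the class of $c$.
\end{proof}

\section{Invariant vectors from minimal cocycles}

In this section, $L$ is a normal subgroup of a group $G$, $F$ is a normal subgroup of $L$, and $t\in G$. Given a unitary representation $(\pi,\HH)$ of $G$, we set for $n\in\ZZ$
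\[
T=\pi_t,\qquad F_n=t^nFt^{-n},\qquad \HH_n=\HH^{F_n}=T^n\HH^F,
\]
and we let $Q_n$ be the orthogonal projection with {\it kernel} $\HH_n$.

Since $F_n$ is normal in $L$, the subspace $\HH_n$ is $L$-invariant, so $Q_n$ commutes with $\pi(L)$. In particular $Q_n$ preserves every $\HH_k$. Being self-adjoint, it therefore commutes with every $Q_k$.

\subsection{Locally normally finite kernels}\label{subsec:proof}

\begin{proposition}\label{invariant}
Assume that $F$ and $t$ generate $G$. If $b$ is a minimal cocycle, then the vector $b(t)$ is $G$-invariant.
\end{proposition}

The idea is that the sequence $k\mapsto\langle b(t^k),\xi\rangle$ keeps the same slope across each $k$ such that $F_k$ fixes $\xi$. We use this first on an interval and then on a half-line. The following lemma supplies the boundary value for the interval. Its first assertion is a standard computation, which also appears at the end of the proof of \cite[Theorem 1.1]{BZ}.

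\begin{lemma}\label{boundary}
Let $b$ be a cocycle vanishing on $F$. Then $Q_0b(g)=0$ for all $g\in L$, and $Q_nQ_0b(t^n)=0$ for all $n\in\ZZ$.
\end{lemma}

\begin{proof}
By the cocycle identity, $b$ is constant on each coset $gF$. For $g\in L$ and $f\in F$ we have $fg\in gF$, so $\pi_fb(g)=b(fg)=b(g)$. Thus $Q_0b(g)=0$.

For $g\in F_n$ we have $gt^n\in t^nF$, so $b(g)+\pi_gb(t^n)=b(t^n)$. Applying $Q_0$ gives $\pi_gQ_0b(t^n)=Q_0b(t^n)$. Thus $Q_0b(t^n)\in\HH_n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{invariant}]
Put $v=b(t)$ and $z=Q_0v$. If $\xi\in\HH_k$, then $T^{-k}\xi\in\HH^F$, so $v\perp(1-T)T^{-k}\xi$ by minimality. In other words,
\begin{equation}\label{slope}
\langle T^kv,\xi\rangle=\langle T^{k-1}v,\xi\rangle\quad\text{for all }k\in\ZZ\text{ and }\xi\in\HH_k.
\end{equation}

We first show by induction that $z\in\HH_n$ for all $n\ge1$. Suppose $z\in\HH_k$ for $0<k<n$, which is an empty condition when $n=1$. The vector $\xi=Q_nz=Q_nQ_0v$ then lies in these $\HH_k$ as well. Since $Q_nQ_0$ is an orthogonal projection, Lemma \ref{boundary} and (\ref{slope}) give
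\[
0=\langle b(t^n),\xi\rangle=\sum_{k=0}^{n-1}\langle T^kv,\xi\rangle=n\langle v,\xi\rangle=n\Vert\xi\Vert^2.
\]
Hence $Q_nz=0$, which completes the induction.

Next we show that $z=0$. We can now apply (\ref{slope}) to $\xi=z$ for every $k\ge1$, and obtain
\[
\langle v,T^{-n}z\rangle=\langle T^nv,z\rangle=\langle v,z\rangle=\Vert z\Vert^2\quad\text{for all }n\ge0.
\]
On the other hand, $z\perp\HH_0$, while $T^{-n}z\in\HH_0$ for $n\ge1$. As $T$ is unitary, the vectors $z,T^{-1}z,T^{-2}z,\dots$ are thus pairwise orthogonal and of equal norm. By Bessel's inequality, $\langle v,T^{-n}z\rangle\to0$. So $z=0$.

This means that $v\in\HH^F$. Minimality then gives
\[
\Vert v-Tv\Vert^2=2\,\mathrm{Re}\,\langle v,(1-T)v\rangle=0,
\]
so $v$ is fixed by both $F$ and $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $t\in G$ map to $1\in\ZZ$. Write the elements of a finite generating set of $G$ as $\ell_it^{n_i}$ with $\ell_i\in L$, and let $F$ be a finite normal subgroup of $L$ containing all the $\ell_i$. Then $F$ and $t$ generate $G$.

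If $\overline{H}^1(G,\pi)\neq0$, Fact \ref{minimal} provides a non-zero minimal cocycle $b$. Since $b$ vanishes on $F$, the vector $b(t)$ is non-zero. It is $G$-invariant by Proposition \ref{invariant}.
\end{proof}

\subsection{A complement on harmonic cocycles}\label{subsec:variant}

Brieussel and Zheng derive Theorem \ref{main} from \cite[Proposition 3.1]{BZ}, which allows an arbitrary kernel and which they also apply to nilpotent-by-$\ZZ$ groups. We did not need that statement, but Lemma \ref{boundary} yields it too, for all unitary representations.

Let $\mu$ be a symmetric probability measure on $G$ whose support is finite and generates $G$. A map $h:G\to\HH$ is {\it $\mu$-harmonic} if $h(g)=\sum_s h(gs)\mu(s)$ for all $g\in G$.

\begin{proposition}\label{harmonic}
Let $\phi:G\to\ZZ$ be a surjective homomorphism such that $\phi(\mathrm{supp}\,\mu)\subset\{-1,0,1\}$, and let $F$ be a finite normal subgroup of $L=\ker\phi$. Then every $\mu$-harmonic cocycle $b$ vanishes on $F$.
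\end{proposition}

We use von Neumann's mean ergodic theorem: for a unitary operator $T$, the averages $\frac1n\sum_{k=0}^{n-1}T^k$ converge strongly to the orthogonal projection $E$ on $\ker(1-T)$.

\begin{proof}
Take $t$ with $\phi(t)=1$. Let $x$ be the average of $b$ over $F$, so that $c=b-\partial x$ vanishes on $F$. The map
\[
h(g)=Q_0(b(g)-x)=Q_0(c(g)-\pi_gx)
\]
is $\mu$-harmonic. By Lemma \ref{boundary}, $h(\ell g)=\pi_\ell h(g)$ for $\ell\in L$. Hence $\Vert h(g)\Vert=d(\phi(g))$ for some function $d$ on $\ZZ$. Harmonicity and the triangle inequality give $2d(n)\le d(n-1)+d(n+1)$, so $d$ is convex.

By the ergodic theorem, $c(t^n)/n$ tends to $u=Ec(t)$ as $n\to\pm\infty$. Lemma~\ref{boundary} then gives $Q_nQ_0u\to0$. As $T^nQ_0u=Q_nu$, we get
\[
\langle T^nQ_0u,Q_0u\rangle=\langle u,Q_nQ_0u\rangle\longrightarrow0.
\]
Averaging over $n$ shows that $EQ_0u=0$, so $\Vert Q_0u\Vert^2=\langle Q_0u,Eu\rangle=0$. Therefore $d(n)=o(|n|)$, and by convexity $d$ is constant.

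A harmonic map with values in a sphere of $\HH$ is constant, by strict convexity. Thus $Q_0b(g)=h(g)-h(e)=0$ for all $g$, that is, $b$ takes values in $\HH^F$. Its restriction to the finite group $F$ is then a homomorphism to a vector space, hence zero.
\end{proof}

\subsection{Examples with infinite lamp groups}\label{subsec:examples}

By a theorem of Delorme \cite[Theorem 2.12.4]{BHV}, if a group has property $(T)$, then every cocycle of each of its unitary representations is a coboundary.

\begin{proof}[Proof of Proposition \ref{kazhdan}]
Write $K\wr\ZZ=L\rtimes\langle t\rangle$, where $L=\oplus_{\ZZ}K$ and $t$ is the shift. The copy $F$ of $K$ at $0$ is normal in $L$, and generates $K\wr\ZZ$ together with $t$. In the proof of Fact \ref{minimal}, Delorme's theorem replaces the average over $F$. So each non-zero reduced class contains a minimal cocycle $b$, and $b(t)$ is a non-zero invariant vector by Proposition \ref{invariant}.
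\end{proof}

For example, $\mathrm{SL}_3(\ZZ)\wr\ZZ$ has property $H_{\mathrm{T}}$. According to \cite[Proposition A.1]{BZ}, a wreath product of two infinite finitely generated groups fails $H_{\mathrm{FD}}$ when the lamp group is amenable. This example shows that the assumption on the lamp group cannot be dropped.

\end{document}
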